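\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\begin{document}
\title{Thickness of the Shell-Universe and the Range of Newton's Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
If the Universe is a shell in a warped space with $n$ extra dimensions, the two Newton constants and the largest redshift define one length, the thickness $\epsilon$. We prove that under the null energy condition graviton exchange at distance $r$ is at least $c_n(\epsilon/r)^n$ times its Newtonian value, for every $r$, every smooth complete extra space and every position of the shell. The constant depends only on $n$. Its best value is found in five dimensions and for warp factors that decrease away from the shell.
\end{abstract}
\maketitle

The idea that we live on a membrane in a larger space goes back to Refs.~\cite{early}. With $n$ flat compact dimensions of size $\rho$ and a fundamental scale $m$, the Planck mass is given by $M_P^2\sim\rho^n m^{n+2}$, and Newton's law fails below $\rho$ \cite{ADD}. Gogberashvili \cite{G} proposed that both statements survive for a non-compact fifth dimension if $\rho$ is replaced by the thickness of the shell. His argument was an estimate in one background. Corrections to Newton's law have since been computed in many warped models \cite{RS,GT,LR,CEHS,GS}. They depend on the masses of the Kaluza-Klein gravitons and also on their wave functions at the shell, which warping can suppress strongly. One may therefore ask whether a suitable geometry, or a suitable place in it, could hide a large thickness from gravitational experiments.

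The general results known to us leave this open. De Luca and Tomasiello \cite{DT} bounded the graviton masses in terms of the warped volume. Their bound contains the largest gradient of the warp factor, and neither it nor the later mass bounds \cite{DDMT1} control the wave functions. The full sum over gravitons was determined in Ref.~\cite{DDMT2}, but only as $r\to0$. The heat kernel estimates of Ref.~\cite{LZ} apply to the relevant curvature condition, but they need the warp factor to be bounded away from zero, which fails already in the Randall-Sundrum model. Here we obtain an inequality for the full sum at all distances. It needs no symmetry of the extra space, no lower bound on the warp factor and no bound on its derivatives.

We take Einstein gravity in $4+n$ dimensions, with Newton constant $G$, and the background
\begin{equation}
ds^2=a^2\left(\eta_{\mu\nu}dx^\mu dx^\nu+ds_X^2\right).
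\label{metric}
\end{equation}
The extra space $X$ is a smooth, connected, complete $n$-manifold, compact or not. The warp factor $a>0$ is a smooth bounded function on $X$. Matter sits at a point $y\in X$. We set $a(y)=1$, so that distances and masses have the values measured on the shell, and put
\begin{equation}
Z=\sup a,\qquad e^f=a^{n+2},\qquad d\mu=e^f\,d{\rm vol}_X,\qquad V=\mu(X).
\end{equation}
The 4-dimensional Newton constant is $g=G/V$, so we assume $V<\infty$. We define the thickness by
\begin{equation}
\epsilon^n=\int_X(a/Z)^{n+2}\,d{\rm vol}_X=\frac{G}{g\,Z^{n+2}}.
\label{eps}
\end{equation}
For $n=1$ and $Z=1$ this is the relation $g=G/\epsilon$ of Ref.~\cite{G}.

The sources of the background are required only to obey the null energy condition. It holds for canonical scalars with any potential, form fields, branes of positive tension and a cosmological constant of either sign. For the metric (\ref{metric}) it reads \cite{DT,DDMT1}
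\begin{equation}
R_{ij}+(n+2)\,a\,\nabla_i\nabla_j a^{-1}
=R_{ij}-\nabla_i\nabla_jf+\frac{\nabla_if\nabla_jf}{n+2}\ \geq\ 0 ,
\label{nec}
\end{equation}
where all quantities refer to $ds_X^2$.

The squared graviton masses form the spectrum of $-L$ in $L^2(\mu)$, where $L=\Delta+\nabla f\cdot\nabla$ \cite{CEHS,BE}. Let $P_r(x,x')$ be the kernel of $\exp(-r\sqrt{-L})$ with respect to $\mu$. The strength of gravity at distance $r$ on the shell is
\begin{equation}
g(r)=G\,P_r(y,y)=G\sum_k\psi_k(y)^2e^{-m_kr}\ \geq\ g ,
\end{equation}
with an integral in place of the sum for a continuous spectrum. Including the polarization factor of the massive modes \cite{GT}, the spin-two potential of a mass $M$ is $-(M/r)[g+\frac43(g(r)-g)]$. Scalar modes that are neither ghosts nor tachyons can only add attraction.

Our main result is the following. \emph{Under the condition (\ref{nec}), for every position of the shell and every $r>0$,}
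\begin{equation}
\frac{g(r)}{g}\ \geq\ c_n\left(\frac{\epsilon}{r}\right)^n,\qquad
c_n=\frac{1}{6\,\omega_n\,(2710\sqrt{n+1}\,)^n},
\label{main}
\end{equation}
\emph{where $\omega_n$ is the volume of the unit $n$-ball. If $n=1$, or if $a$ does not increase along any minimizing geodesic leaving the shell, then $c_n$ can be replaced by the flat-space value}
\begin{equation}
c_n^{\,0}=\frac{n!\,\omega_n}{(2\pi)^n}.
\label{sharp}
\end{equation}
No larger constant is possible, since a flat torus gives equality as $r/\epsilon\to0$. For $n=1$ the result also covers an interval with Neumann conditions, with (\ref{nec}) imposed only in its interior. It thus includes two-brane models with a negative tension.

The inequality (\ref{main}) is unchanged by $a\to a/Z$, so in the derivation we normalize $\sup a=1$. We then have to show that
\begin{equation}
P_r(x,x)\geq c_n r^{-n}\qquad\hbox{for all }x\in X.
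\label{goal}
\end{equation}
In terms of the heat kernel $K_t$ of $L$,
\begin{equation}
P_s=\int_0^\infty\frac{s\,e^{-s^2/4t}}{\sqrt{4\pi t^3}}\,K_t\,dt .
\label{sub}
\end{equation}
Since $X$ is complete and $V<\infty$, the function $P_s(x,\cdot)$ is a positive probability density. The kernel is symmetric and obeys $P_sP_{s'}=P_{s+s'}$. As an element of $L^2(\mu)$ it depends smoothly on $(s,x)\in Y=(0,\infty)\times X$, and it is annihilated by $\D=\partial_s^2+L$. We shall work with its entropy
\begin{equation}
S(s,x)=-\int P_s(x,z)\log P_s(x,z)\,d\mu(z).
\end{equation}
This is continuous on $Y$. By Jensen's inequality it is non-decreasing in $s$, and
\begin{equation}
-\log P_{2s}(x,x)\leq S(s,x)\leq\log V .
\label{jensen}
\end{equation}

We first bound the volume of every ball, and deduce a bound on an average of $S$ over $s$. A gradient estimate then turns the averaged bound into one at each $s$. This last step is needed because volume growth alone is known to give pointwise kernel bounds only with a logarithmic loss \cite{CG}.

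Let us begin with the volume. We claim that for all $z\in X$ and $R>0$
\begin{equation}
\mu(B(z,R))\leq\omega_n(4R)^n .
\label{vol}
\end{equation}
Wylie and Yeroshkin \cite{WY} obtained the bound $\omega_nR^ne^{-f(z)}$, which degenerates where the warp factor is small. We start from their comparison along a geodesic and remove the factor $e^{-f(z)}$ with Liouville's theorem.

Take a minimizing geodesic from $x$, with arc length $s$, and let $J(s)\simeq s^{n-1}$ be the volume density in polar coordinates. Put $j=(s^3J)^{1/(n+2)}$. For $n\geq2$ the Raychaudhuri equation gives $(\log J)''\leq-(\log J)'^{\,2}/(n-1)-R_{ss}$, while $J=1$ for $n=1$. The Cauchy-Schwarz inequality and (\ref{nec}) then give
\begin{equation}
\frac{j''}{j}\leq-\frac{R_{ss}}{n+2}\leq a\,(a^{-1})''.
\end{equation}
So $(aj)'/a^2$ does not increase. In other words $aj$ is a concave function of $\lambda=\int_0^sa^2ds'$, starting from zero with slope $1/a(x)$. Hence $aj\leq\lambda/a(x)$ and $(aj)'/(aj)\leq a^2/\lambda$. At the end point $x'$, and with $d$ the distance from $x$, these inequalities become
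\begin{equation}
e^{f(x)+f(x')}\frac{J}{s^{n-1}}\leq\left(\frac{\lambda}{s}\right)^{n+2}\leq\frac1s\int_0^se^{2f}ds',
\label{jac}
\end{equation}
\begin{equation}
L\,d=(\log e^fJ)'\leq\frac{(n+2)a^2}{\lambda}-\frac3s .
\label{lap}
\end{equation}
The last step in (\ref{jac}) is Jensen's inequality.

Now write $v(R)=\mu(B(z,R))$. Almost every pair $x,x'$ in this ball is joined by a unique minimizing geodesic $\gamma(\tau)=\exp_x(\tau\xi)$, $0\leq\tau\leq1$. It has $|\xi|<2R$ and stays in $B(z,2R)$. The Jacobian of $\xi\mapsto x'$ is $J/s^{n-1}$. Let $\Omega\subset TX$ be the set of these $(x,\xi)$. By (\ref{jac}),
\begin{equation}
v(R)^2\leq\int_0^1d\tau\int_\Omega e^{2f(\gamma(\tau))}\,d\xi\,d{\rm vol}_X(x)
\leq\omega_n(2R)^n\int_{B(z,2R)}e^{2f}d{\rm vol}_X\leq\omega_n(2R)^n\,v(2R).
\end{equation}
The second step holds because the geodesic flow preserves $|\xi|$ and the measure $d\xi\,d{\rm vol}_X$, and the third because $f\leq0$. The ratio $\beta(R)=v(R)/[\omega_n(4R)^n]$ therefore satisfies $\beta(R)^2\leq\beta(2R)$. If $\beta(R)$ exceeded one, $\beta(2^kR)$ would diverge as $k\to\infty$. But it tends to zero, since $V<\infty$. This proves (\ref{vol}).

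Next we show that (\ref{vol}) implies, for all $z\in X$ and $T>0$,
\begin{equation}
\int_0^\infty\frac{3T^3}{(s+T)^4}\,S(s,z)\,ds\ \leq\
\log\left[\omega_n\big(4T\sqrt{n+1}\,\big)^n\right]+\frac{3n}{2}+1 .
\label{avg}
\end{equation}
The argument adapts Nash's comparison of entropy and displacement \cite{Nash} to the kernel $P_s$, which has heavy tails. By rescaling $X$ we may take $T=1$. Put $t=1+s$ and $\alpha=n+1$. For $0<\delta<1$ and $R>0$ define
\begin{equation}
u=(1-\delta)P_{s+\delta}(z,\cdot)+\frac{\delta}{V},\qquad
\varphi=\alpha\log\left(\sqrt\alpha\,t+\min\{d(z,\cdot),R\}\right),
\end{equation}
\begin{equation}
\Sigma(s)=-\int u\log u\,d\mu,\qquad N(s)=\int\varphi\,u\,d\mu,\qquad b(s)=\int\varphi_s\,u\,d\mu .
\end{equation}
The regulators $\delta$ and $R$ make $u$ bounded below and smooth in $L^2(\mu)$ up to $s=0$, and they make $\varphi$ bounded and Lipschitz on $X$. This justifies the differentiations and partial integrations below. Concavity of the entropy, monotonicity of $S$ and (\ref{jensen}) give $\Sigma(s)\geq S(s,z)$.

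From $u_{ss}=-Lu$ we get
\begin{equation}
-\Sigma''=\int\frac{u_s^2+|\nabla u|^2}{u}\,d\mu,\qquad
N''=2b'-\int\varphi_{ss}\,u\,d\mu+\int\nabla\varphi\cdot\nabla u\,d\mu .
\end{equation}
Here $\varphi_{ss}\leq0$, $|\nabla\varphi|\leq\sqrt\alpha/t$ and $0\leq b\leq\alpha/t$. Also $\int|\nabla u|\,d\mu\leq\sqrt{-\Sigma''}$ by Cauchy-Schwarz. With $\chi=s/t$ it follows that
\begin{equation}
\chi N''\ \geq\ 2\chi b'-\frac{\sqrt\alpha}{t}\,\chi\sqrt{-\Sigma''}
\ \geq\ 2\chi b'+\frac{\chi^2}{2}\Sigma''-\frac{\alpha}{2t^2}.
\end{equation}
We integrate this over $s>0$ by parts, using $\chi'=t^{-2}$, $\chi''=-2t^{-3}$ and $(\chi^2/2)''=3t^{-4}-2t^{-3}$. There are no terms at infinity. Indeed $\|u_s\|_{L^2}=O(1/s)$, so $N'$, $\Sigma'$ and $b$ tend to zero, while $\Sigma$ is bounded and $N=O(\log s)$. Since $2\int\chi'b\,ds\leq\alpha$, the result is
\begin{equation}
\int_0^\infty\frac{3\,\Sigma}{t^4}\,ds\leq N(0)+\frac{3\alpha}{2}+\int_0^\infty\frac{2\,(\Sigma-N)}{t^3}\,ds .
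\label{parts}
\end{equation}
The Gibbs inequality says $\Sigma-N\leq\log\int e^{-\varphi}d\mu$, and (\ref{vol}) gives
\begin{equation}
\int e^{-\varphi}d\mu\leq\int_0^\infty\frac{\alpha\,\omega_n(4\rho)^n\,d\rho}{(\sqrt\alpha\,t+\rho)^{n+2}}
+\frac{V}{(\sqrt\alpha\,t+R)^{n+1}}\leq\frac{4^n\omega_n+VR^{-n}}{\sqrt\alpha\,t}.
\end{equation}
Insert this in (\ref{parts}) and use $\int2t^{-3}ds=1$ and $\int2t^{-3}\log t\,ds=\frac12$. Let $\delta\to0$, so that $N(0)\to\frac\alpha2\log\alpha$, and then let $R\to\infty$. This gives (\ref{avg}).

We shall twice need a maximum principle on $Y$. Let $Q\geq0$ be continuous, with $\D Q\geq0$ in the weak sense, and let $Q$ and $|\nabla Q|$ be integrable on every slab $[s_1,s_2]\times X\subset Y$. If $\int Q\,d\mu$ is bounded in $s$ and tends to zero as $s\to0$, then $Q=0$. To see this, test $\D Q\geq0$ with a function of $s$ times a cutoff on $X$ of radius $R$ and gradient at most $1/R$, and let $R\to\infty$. This shows that $\int Q\,d\mu$ is convex in $s$. A bounded convex function on a half-line cannot increase, so this one vanishes.

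The gradient estimate is the following. For bounded $h$, the function $U(s,x)=P_sh(x)$ obeys
\begin{equation}
s^2w\leq7\left[P_s(h^2)-U^2\right],\qquad w=|\nabla U|^2 .
\label{grad}
\end{equation}
From here until (\ref{fisher}), gradients are taken on $Y$ and include $\partial_s$.

Indeed, put $q=\nabla f\cdot\nabla U$. Since $\D U=0$, the Hessian of $U$ has trace $-q$. Bochner's formula and (\ref{nec}) give
\begin{equation}
\tfrac12\D w\geq|{\rm Hess}\,U|^2-\frac{q^2}{n+2}.
\end{equation}
Where $w>0$, choose an orthonormal frame of $Y$ with its first vector along $\nabla U$. The other $n$ diagonal entries of the Hessian sum to $-(q+U_{11})$. Two uses of Cauchy-Schwarz give
\begin{equation}
|{\rm Hess}\,U|^2\geq U_{11}^2+2\sum_{i>1}U_{1i}^2+\frac{(q+U_{11})^2}{n},\qquad
\frac{q^2}{n+2}\leq\frac{(q+U_{11})^2}{n}+\frac{U_{11}^2}{2}.
\end{equation}
The gradient of the warp factor cancels, and we are left with $\D w\geq\sum_iU_{1i}^2$. As $|\nabla w|^2=4w\sum_iU_{1i}^2$, this means
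\begin{equation}
\D w\geq0,\qquad|\nabla w|^2\leq4w\,\D w .
\label{kato}
\end{equation}
Both inequalities also hold at the zeros of $w$, which are minima. Consequently
\begin{equation}
\D(s^2w)\geq2w-8s\sqrt{w\,\D w}+s^2\D w\geq-14\,w=-7\,\D(U^2).
\end{equation}
Thus $Q=[s^2w+7U^2-7P_s(h^2)]_+$ satisfies $\D Q\geq0$.

We check the other conditions of the maximum principle. Since $U^2\leq P_s(h^2)$, we have $Q\leq s^2w$. By the spectral theorem, $\int s^2w\,d\mu=2\|s\sqrt{-L}\,P_sh\|^2$ is bounded and tends to zero as $s\to0$. For a compactly supported cutoff $\eta$, partial integration and (\ref{kato}) give $\int\eta^2\D w\leq16\int|\nabla\eta|^2w$. So $\D w$ is integrable on slabs, and so is $|\nabla w|\leq w+\D w$. The gradients of $U^2$ and $P_s(h^2)$ are square integrable on slabs, hence integrable. Therefore $Q=0$, which is (\ref{grad}).

Fix $(s,x)$ and a unit vector $e$ there, and write $P=P_s(x,\cdot)$. Apply (\ref{grad}) to $h=\partial_eP/P$, set equal to zero where its modulus exceeds $k$, and let $k\to\infty$. This gives $\int(\partial_eP)^2P^{-1}d\mu\leq7/s^2$. Summing over the $n+1$ directions, we find in the weak sense
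\begin{equation}
-\D S=\int\frac{|\nabla_{(s,x)}P|^2}{P}\,d\mu\leq\frac{\kappa}{s^2},\qquad\kappa=7(n+1).
\label{fisher}
\end{equation}
The equality follows by integrating $\D(P\log P)=|\nabla P|^2/P$ over the second argument of the kernel. Fubini's theorem applies because $\int|P\log P|\,d\mu\leq V+P_{2s}(x,x)$ is locally bounded. This way of controlling an entropy through Fisher information was used for heat kernels by Bamler \cite{B}, and recently in Ref.~\cite{Ge}.

By (\ref{fisher}), $\D(S-\kappa\log s)\geq0$. Fix $s$, put $S_k=\max\{S(s,\cdot),-k\}$, and consider
\begin{equation}
Q(r,x)=\left[S(s+r,x)-\kappa\log(1+r/s)-P_rS_k(x)\right]_+ .
\end{equation}
It is bounded and continuous, satisfies $\D Q\geq0$ in the variables $(r,x)$, and tends to zero pointwise as $r\to0$. Its gradient is integrable on slabs, because $\int\eta^2|\nabla Q|^2\leq4\int|\nabla\eta|^2Q^2$ and $V<\infty$. So $Q=0$. Letting $k\to\infty$ and using the monotonicity of $S$, we obtain for all $r,s>0$
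\begin{equation}
S(r,x)\leq\int P_r(x,z)\,S(s,z)\,d\mu(z)+\kappa\log(1+r/s).
\label{transfer}
\end{equation}
The right side involves all points $z$, which is why (\ref{vol}) had to be uniform in the center of the ball.

Now average (\ref{transfer}) over $s$ with the probability density in (\ref{avg}), taking $T=150\,r$. The two integrations can be exchanged because $S$ is bounded above. The density is at most $1/(50r)$ and $\log(1+r/s)$ decreases with $s$, so the average of this logarithm is at most
\begin{equation}
\frac1{50}\int_0^{50}\log(1+1/\sigma)\,d\sigma=\log\frac{51}{50}+\frac{\log51}{50}<0.1 .
\end{equation}
Together with (\ref{jensen}) this gives
\begin{equation}
-\log P_{2r}(x,x)\leq\log\left[\omega_n\big(600\,r\sqrt{n+1}\,\big)^n\right]+2.2\,n+1.7 .
\end{equation}
Replace $r$ by $r/2$ and note that $e^{1.7}<6$ and $300\,e^{2.2}<2710$. We arrive at (\ref{goal}), and (\ref{main}) is proved.

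It remains to obtain the constant (\ref{sharp}) in the two special cases. By (\ref{sub}) it is enough to show that $K_t(y,y)\geq(4\pi t)^{-n/2}$.

Suppose first that $a$ does not increase along minimizing geodesics from $y$. Then $a(y)=\sup a=1$ and $\lambda\geq sa^2$, so (\ref{lap}) gives $L\,d\leq(n-1)/d$. As usual this extends across the cut locus in the weak sense, and the argument of Cheeger and Yau \cite{CY} applies. The Dirichlet heat kernel of a Euclidean ball of radius $R$, with its pole at the center, decreases with the radius. Evaluated at $d$, it is therefore a subsolution of $\partial_t-L$ on $B(y,R)$. It vanishes on the boundary and tends to $\delta_y$ as $t\to0$, so it lies below $K_t(y,\cdot)$. Letting $R\to\infty$ gives the claim.

Now let $n=1$, with the shell anywhere. Then (\ref{nec}) says that $1/a$ is convex. On a circle $a$ is constant and the claim is immediate. The kernel on a line is a limit of Neumann kernels on intervals, so it suffices to treat an interval. Convexity of $1/a$ implies that for any $x<x'$ at least one of
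\begin{equation}
f'(x)\geq0,\qquad f'(x')\leq0
\label{alt}
\end{equation}
holds. Put $E=(4\pi t)^{-1/2}e^{-(x-x')^2/4t}$. For $0<\theta<1$ and $\delta>0$ consider
\begin{equation}
W=K_t(x,x')-\theta E+\delta(1+t).
\end{equation}
At short times $K_t$ equals $e^{-[f(x)+f(x')]/2}(1+o(1))$ times the unweighted Neumann kernel, uniformly in $x,x'$. The latter is at least $E$, and $f\leq0$, so $W>0$ for small $t$.

Suppose $W$ has a first zero, at a point with $x\leq x'$. If $x<x'$, neither can be an end point, since the Neumann condition would make $W$ decrease into the interval. If $x=x'$, the first derivatives of $W$ vanish even at an end point. In both cases $\partial_tW\leq0$, $L_xW\geq0$ and $L_{x'}W\geq0$ there. But $K_t$ solves the heat equation in each variable separately, so
\begin{equation}
(\partial_t-L_x)W=\delta+\theta f'(x)\,\partial_xE,\qquad
(\partial_t-L_{x'})W=\delta+\theta f'(x')\,\partial_{x'}E .
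\end{equation}
Here $\partial_xE=-\partial_{x'}E\geq0$, with equality for $x=x'$. By (\ref{alt}) one of the right sides is positive, a contradiction. Letting $\delta\to0$ and $\theta\to1$ gives $K_t\geq E$. Thin walls of positive tension are included by smoothing the convex function $1/a$.

Two known models show that the form of (\ref{main}) is dictated by the physics. First, the energy condition cannot be dropped. Take $a=1$ and let $X$ run over congruence covers of a closed arithmetic hyperbolic manifold of curvature radius $\ell$, in the spirit of Ref.~\cite{KMST}. Their first masses are bounded below by some $m_*>0$ \cite{BS}, and $P_\ell(y,y)$ is at most its value on the base manifold. Then $g(r)/g-1\leq{\rm const}\,(\epsilon/\ell)^ne^{-m_*r}$ for $r\geq\ell$. Newton's law survives down to $r\sim\ell\log(\epsilon/\ell)$, far below $\epsilon$.

Second, the redshift in (\ref{eps}) is necessary. In the five-dimensional linear dilaton model \cite{AADG} one has $a=e^{kx}$ on $0\leq x\leq l$, with the shell at $x=0$. Here $Z=e^{kl}$ and $G/g=(Z^3-1)/3k$. The massive modes have $m_j^2=9k^2/4+(\pi j/l)^2$ and $\psi_j(0)^2\leq2/l$, which gives $g(r)/g-1\leq Z^3e^{-kr}/3kr$. Newton's law holds beyond a few times $k^{-1}\log Z$, so no smaller power of $Z$ could replace $Z^3$.

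We can now return to the hierarchy problem. Write $g=M_P^{-2}$ and $G=m^{-n-2}$. If an experiment at distance $r_0$ finds $g(r_0)\leq2g$, then (\ref{main}) gives
\begin{equation}
M_P^2\ \leq\ \frac{2}{c_n}\,(Zm)^{n+2}\,r_0^{\,n}.
\label{hier}
\end{equation}
This is the relation of Refs.~\cite{ADD,G} as an inequality, in which the geometry enters through $Z$ alone. In a theory with one scale, where Newton's law holds down to $r_0\sim1/m$, it says that $M_P/m\lesssim Z^{(n+2)/2}$. An arbitrarily large hierarchy then requires a large redshift. Torsion balances \cite{K} show no deviation of order one at $r_0=0.1$~mm. With $c_1^{\,0}=1/\pi$, every five-dimensional model covered here must therefore have
\begin{equation}
Zm\geq\left(\frac{M_P^2}{2\pi r_0}\right)^{1/3}>3\times10^8~{\rm GeV}.
\end{equation}
Gravity at $m=1$~TeV requires $Z>3\times10^5$, wherever the shell is placed.

The result has some limits. The general constant $c_n$ has not been optimized, and it is too small to give competitive numerical bounds. We do not know whether (\ref{sharp}) holds in all cases. For $n\geq2$ a singular source is covered only after it is replaced by a smooth core obeying (\ref{nec}), although the bound is independent of how thin that core is. If the shell expands as de Sitter space with rate $H$, the right side of (\ref{nec}) becomes $3H^2$ times the metric of $X$ \cite{DDMT1}. Our inequalities for $P_r$ then remain true, but $P_r$ describes a static potential only for $Hr\ll1$.

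Thus the link between the thickness of the shell and the failure of Newton's law does not depend on a particular solution. As long as the null energy condition holds, gravity must become stronger than Newtonian below a fixed multiple of $\epsilon$, whatever the shape of the extra space and the position of the shell.

\end{document}
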